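\documentclass[a4paper,fontsize=10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator\QB{QB}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\LP{LP}
\DeclareMathOperator\cl{cl}
\newcommand\af{{\mathrm{af}}}
\newcommand\step{\mathrel{{\prec}\!{\cdot}}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\title{Affine Bruhat order and Demazure products via the semi-infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Schremmer's theorems expressing the Bruhat order and the Demazure product of an extended affine Weyl group through the quantum Bruhat graph. Both are derived from the Demazure action of the group on its semi-infinite order. The only result on the quantum Bruhat graph that we quote is the one needed to define its weight function.
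\end{abstract}

\section{Introduction}
Every Coxeter group carries two structures that are defined through subwords: the \emph{Bruhat order} $\leq$, and the \emph{Demazure product} $x_1\ast x_2=\max\{y_1y_2\mid y_1\leq x_1,\ y_2\leq x_2\}$. For the extended affine Weyl group $\widetilde W=W\ltimes X_\ast$ of a reductive group over a local field, they govern the closures of Iwahori double cosets and of products of such cosets. In that setting, an element usually comes in the form $w\varepsilon^\mu$ with $w\in W$ and $\mu\in X_\ast$, and no reduced word is at hand. One therefore wants formulas in terms of $w$ and $\mu$.

Such formulas involve the quantum Bruhat graph of Brenti, Fomin and Postnikov \cite{BFP99}, with its weight function $\wt$ and distance function $d$. Lam and Shimozono \cite{LS10} used this graph to describe the Bruhat covers of superregular elements. He and Nie \cite{HN21} used it to compute Demazure products in the shrunken Weyl chambers. The general case is due to Schremmer \cite{Sch24}, whose two main results read as follows. Write $x_i=w_i\varepsilon^{\mu_i}\in\widetilde W$ for $i=1,2$.

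\begin{theorem}[Cf.\ Theorem~\ref{thm:bruhat}]\label{thm:intro1}
We have $x_1\leq x_2$ if and only if every $v_1\in W$ admits an element $v_2\in W$ with
\[
v_1^{-1}\mu_1+\wt(v_2\Rightarrow v_1)+\wt(w_1v_1\Rightarrow w_2v_2)\leq v_2^{-1}\mu_2 .
\]
\end{theorem}

\begin{theorem}[Cf.\ Theorem~\ref{thm:demazure}]\label{thm:intro2}
Let $v_1,v_2\in W$ be length positive for $x_1,x_2$ respectively, and let $d(v_1\Rightarrow w_2v_2)$ be as small as possible subject to this condition. Then
\[
x_1\ast x_2=w_1v_1\,\varepsilon^{v_1^{-1}\mu_1+v_2^{-1}\mu_2-\wt(v_1\Rightarrow w_2v_2)}\,v_2^{-1}.
\]
\end{theorem}

These results have recently been applied to tilted Richardson varieties \cite{HY26} and to quantum $K$-theory \cite{Tak26}. We are not aware of a proof other than the original one. There, the Bruhat criterion is reached by four successive generalizations, starting from the lifting theorem for the parabolic quantum Bruhat graph \cite[Theorem~5.2]{LNSSS15} and using a separate study of weights via maximal inversions. The product formula is then deduced from the criterion by means of a duality and a series of length estimates.

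We reprove both theorems in their precise forms, \cite[Theorems~4.2 and~5.11]{Sch24}, including arbitrary Bruhat-deciding data. Consequences drawn from them in that paper, such as the variant with semi-affine weights, are not revisited.

Our argument takes place in the semi-infinite order $\preceq$ on $\widetilde W$, which is the quantum Bruhat graph with the weights recorded in the vertices. For $x,b\in\widetilde W$, the products $yc$ with $y\leq x$ and $c\preceq b$ have a greatest element $x\star b$ for $\preceq$. The point is that the inequality of Theorem~\ref{thm:intro1} has a solution $v_2$ exactly when
\[
x_1v_1\preceq x_2\star v_1 .
\]
Necessity in Theorem~\ref{thm:intro1} is then immediate, and sufficiency amounts to cancelling $v_1$. Theorem~\ref{thm:intro2} follows, independently of Theorem~\ref{thm:intro1}, by estimating the semi-infinite length of $x_1\star(x_2\star v)$.

The tools are largely known. The semi-infinite order goes back to Lusztig \cite{Lus80}; for its lifting property and its relation to the quantum Bruhat graph, see \cite{LS10,INS16}. Maxima such as $x\star b$ were obtained for twisted Bruhat orders by Chen and Dyer \cite{CD03}, and the semi-infinite Demazure product is studied by Besson, Jeralds and Kiers \cite[Section~3.2]{BJK24}. Length positivity is Schremmer's notion \cite{Sch22}. The device of multiplying by a large translation and removing it afterwards is used in \cite{HN21,Sch24}. What we add is the reformulation above and the resulting deductions in Sections~\ref{sec:bruhat} and~\ref{sec:demazure}.

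So that no work is left to references, we prove all of these tools as far as we need them. We quote only textbook facts on Coxeter groups and the two results without which the theorems cannot be stated, namely that $\ast$ and $\wt$ are well defined.

\section{Affine root system}
We adopt the setting of \cite{Sch24}. Thus $\Phi$ is a reduced crystallographic root system with basis $\Delta$, positive and negative roots $\Phi^\pm$ and Weyl group $W$, and $2\rho$ is the sum of the positive roots. We put $\Phi^+(\alpha)=1$ for $\alpha\in\Phi^+$ and $\Phi^+(\alpha)=0$ for $\alpha\in\Phi^-$. The abelian group $X_\ast\supseteq\mathbb Z\Phi^\vee$ may have torsion. It comes with a pairing $\langle\cdot,\cdot\rangle:X_\ast\otimes\mathbb Z\Phi\to\mathbb Z$ extending the one between coroots and roots, and $W$ acts on it by $s_\alpha\mu=\mu-\langle\mu,\alpha\rangle\alpha^\vee$. We write $\mu\leq\mu'$ if $\mu'-\mu$ is a sum of positive coroots.

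An affine root $a=(\alpha,k)\in\Phi_\af=\Phi\times\mathbb Z$ is \emph{positive} if $k\geq\Phi^+(-\alpha)$, and \emph{negative} otherwise. Its reflection is $r_a=s_\alpha\varepsilon^{k\alpha^\vee}\in\widetilde W=W\ltimes X_\ast$. An element $x=w\varepsilon^\mu$ acts by
\[
x(\alpha,k)=(w\alpha,\,k-\langle\mu,\alpha\rangle),
\]
so that $xr_ax^{-1}=r_{xa}$. The classical parts are $\cl(a)=\alpha$ and $\cl(x)=w$. The length $\ell(x)$ counts the positive affine roots that $x$ makes negative.

The group $\widetilde W$ is the semi-direct product of the Coxeter group $W_\af=W\ltimes\mathbb Z\Phi^\vee$ and the group $\Omega$ of elements of length zero. The Bruhat order is extended from $W_\af$ so that $\Omega$ acts on either side by order automorphisms and distinct cosets of $W_\af$ are incomparable. The maximum defining $x_1\ast x_2$ exists by \cite[Lemma~1]{He09}. We use the following standard facts \cite{BB05}, in which $s$ denotes a simple affine reflection.
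\begin{enumerate}[(B1)]
\item For a positive affine root $a$, we have $xr_a<x$ if and only if $xa$ is negative, and $r_ax<x$ if and only if $x^{-1}a$ is negative. If $s=r_a$, then $s$ permutes the positive affine roots other than $a$.
\item If $x=sx_1>x_1$, then the elements below $x$ are the $y_1$ and $sy_1$ with $y_1\leq x_1$.
\item If $x\leq y$, then $\min(x,xs)\leq\min(y,ys)$.
\end{enumerate}

The following cancellation rule is well known.
\begin{lemma}\label{lem:cancel}
If $\ell(xb)=\ell(x)+\ell(b)$ and $xb\leq yb$, then $x\leq y$.
\end{lemma}
\begin{proof}
We use induction on $\ell(b)$, the case $b\in\Omega$ being clear. Choose $s$ with $bs<b$. Then $\ell(xbs)=\ell(x)+\ell(bs)<\ell(xb)$, so (B3) gives $xbs\leq\min(yb,ybs)\leq ybs$. Now apply the inductive hypothesis to $bs$.
\end{proof}

\begin{definition}
Let $x=w\varepsilon^\mu\in\widetilde W$ and $\alpha\in\Phi$. The \emph{semi-infinite length} and the \emph{length functional} of $x$ are
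\[
L(x):=\ell(w)+\langle\mu,2\rho\rangle,\qquad
\ell(x,\alpha):=\langle\mu,\alpha\rangle+\Phi^+(\alpha)-\Phi^+(w\alpha).
\]
The set $\LP(x)$ of \emph{length positive} elements consists of the $v\in W$ with $\ell(x,v\alpha)\geq0$ for all $\alpha\in\Phi^+$.
\end{definition}

The affine root $(\alpha,k)$ is positive with negative image under $x$ if and only if $\Phi^+(-\alpha)\leq k<\langle\mu,\alpha\rangle+\Phi^+(-w\alpha)$. Hence
\begin{equation}\label{eq:count}
\#\{k\mid(\alpha,k)\text{ is positive and }x(\alpha,k)\text{ is negative}\}=\max(0,\ell(x,\alpha)).
\end{equation}

\begin{lemma}[Cf.\ \cite{Sch22}]\label{lem:length}
For $x,b\in\widetilde W$, we have $L(xb)\leq\ell(x)+L(b)$, with equality if and only if $\cl(b)\in\LP(x)$. In particular $L(x)\leq\ell(x)$, with equality if and only if $1\in\LP(x)$.
\end{lemma}
\begin{proof}
Let $x=w\varepsilon^\mu$ and $v=\cl(b)$. The definitions give
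\[
L(xb)-L(b)=\langle v^{-1}\mu,2\rho\rangle-\ell(v)+\ell(wv)=\sum_{\alpha\in\Phi^+}\ell(x,v\alpha).
\]
On the other hand, \eqref{eq:count} and $\ell(x,-\alpha)=-\ell(x,\alpha)$ give $\ell(x)=\sum_{\alpha\in\Phi^+}|\ell(x,v\alpha)|$.
\end{proof}

\section{Quantum Bruhat graph}
The \emph{quantum Bruhat graph} $\QB(W)$ has vertex set $W$. For $w\in W$, $\beta\in\Phi^+$ and $k\in\{0,1\}$, it has an edge $w\to ws_\beta$ of weight $k\beta^\vee$ whenever
\begin{equation}\label{eq:edge}
\ell(ws_\beta)-\ell(w)+k\langle\beta^\vee,2\rho\rangle=1 .
\end{equation}
The weight of a path is the sum of the weights of its edges. By \cite[Lemma~1]{Pos05}, there is a path from any $w$ to any $w'$, all shortest such paths have the same weight $\wt(w\Rightarrow w')$, and every path from $w$ to $w'$ has weight $\geq\wt(w\Rightarrow w')$. The length of a shortest path is denoted $d(w\Rightarrow w')$.

\subsection{The semi-infinite order}
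\begin{definition}
For $p,q\in\widetilde W$, we write $p\step q$ and speak of a \emph{step} if $q=r_ap$ for some $a\in\Phi_\af$ and $L(q)=L(p)+1$. The \emph{semi-infinite order} $\preceq$ is the partial order generated by the steps.
\end{definition}
This is the definition of \cite{INS16}; we never need to compare it with others. Note that $p\preceq q$ implies $L(p)\leq L(q)$, with equality only for $p=q$.

\begin{lemma}\label{lem:steps}
Let $p=w\varepsilon^\mu\in\widetilde W$.
\begin{enumerate}[(a)]
\item Let $a$ be a positive affine root. Then $L(r_ap)>L(p)$ if $\cl(p^{-1}a)\in\Phi^+$, and $L(r_ap)<L(p)$ otherwise.
\item The steps starting at $p$ are exactly the $p\step w'\varepsilon^{\mu+\eta}$, where $w\to w'$ is an edge of weight $\eta$ in $\QB(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first recall why $\langle\beta^\vee,2\rho\rangle\geq\ell(s_\beta)+1$ for $\beta\in\Phi^+$ \cite[Lemma~4.3]{BFP99}. The positive roots that stay positive under $s_\beta$ are permuted by $s_\beta$, so their sum pairs to zero with $\beta^\vee$. Each of the other $\ell(s_\beta)$ positive roots pairs to at least $1$, and $\beta$ itself pairs to $2$.

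Now let $a=(\alpha,k)$ be positive, so $k\geq0$, and put $\beta=\cl(p^{-1}a)=w^{-1}\alpha$. Then $r_ap=ws_\beta\varepsilon^{\mu+k\beta^\vee}$, so $L(r_ap)-L(p)$ is the left hand side of \eqref{eq:edge}. Suppose that $\beta\in\Phi^+$. If $k=0$, then $w\beta=\alpha\in\Phi^+$ and this difference is positive. If $k\geq1$, it is at least $k\langle\beta^\vee,2\rho\rangle-\ell(s_\beta)\geq k$. This proves (a) for $\beta\in\Phi^+$. For $\beta\in\Phi^-$, exchange $p$ and $r_ap$.

We also see that $p\step r_ap$ forces $\beta\in\Phi^+$, $k\in\{0,1\}$ and \eqref{eq:edge}. Conversely, an edge $w\to ws_\beta$ of weight $k\beta^\vee$ gives the step $p\step r_{(w\beta,k)}p$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:dictionary}
Let $p=w\varepsilon^\mu$ and $q=w'\varepsilon^{\mu'}$. Then
\[
p\preceq q\iff\mu+\wt(w\Rightarrow w')\leq\mu'.
\]
In this case $L(q)-L(p)\geq d(w\Rightarrow w')$, and equality holds if $\mu+\wt(w\Rightarrow w')=\mu'$.
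\end{lemma}
\begin{proof}
By Lemma~\ref{lem:steps}(b), chains of steps from $p$ to $q$ correspond to paths from $w$ to $w'$ of weight $\mu'-\mu$, and each such path has $L(q)-L(p)$ edges. The weights of the paths from $w$ to $w'$ are exactly the elements $\geq\wt(w\Rightarrow w')$, because for each $\alpha\in\Delta$ we may insert the loop $w\to ws_\alpha\to w$ of weight $\alpha^\vee$. All claims follow.
\end{proof}

\subsection{The Demazure action}
Let $s$ be a simple affine reflection. By Lemmas~\ref{lem:length} and~\ref{lem:steps}(a), we have $L(sp)=L(p)\pm1$. So $p$ and $sp$ are joined by a step, and we write $s\star p$ for the larger of the two.

\begin{lemma}[Cf.\ {\cite[Section~4.1]{INS16}}]\label{lem:lifting}
If $p\preceq q$, then $s\star p\preceq s\star q$.
\end{lemma}
\begin{proof}
We may assume that $p\step q=r_ap$ with $a$ positive. If $s\star p=p$ or $r_a=s$, then $s\star p\preceq q\preceq s\star q$. Otherwise $p\step sp$, the affine root $sa$ is positive, and $sq=r_{sa}sp$. Since $(sp)^{-1}(sa)=p^{-1}a$, Lemma~\ref{lem:steps}(a) turns $L(q)>L(p)$ into $L(sq)>L(sp)=L(q)$. Thus $L(sq)=L(sp)+1$, and $s\star p=sp\step sq=s\star q$.
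\end{proof}

The next result is the semi-infinite counterpart of \cite[Lemma~1]{He09}. For the existence of the maximum and for part (a), compare \cite{CD03} and \cite[Section~3.2]{BJK24}.

\begin{proposition}\label{prop:star}
For $x,b\in\widetilde W$, the set $\{yc\mid y\leq x,\ c\preceq b\}$ has a greatest element $x\star b$ with respect to $\preceq$. It can be written in both of the following ways:
\begin{enumerate}[(a)]
\item $x\star b=yb$ with $y\leq x$;
\item $x\star b=xc$ with $c\preceq b$ and $\cl(c)\in\LP(x)$.
\end{enumerate}
In particular, $\LP(x)\neq\emptyset$.
\end{proposition}
\begin{proof}
We use induction on $\ell(x)$. If $\ell(x)=0$, then $\LP(x)=W$ by \eqref{eq:count}. So left multiplication by $x$ preserves $L$, hence $\preceq$, and $x\star b=xb$ has all the required properties.

Otherwise write $x=sx_1>x_1$, where $s=r_a$ for a simple affine root $a$. Put $g_1=x_1\star b$ and $g=s\star g_1$. If $y_1\leq x_1$ and $c\preceq b$, then both $y_1c$ and $sy_1c$ are $\preceq s\star(y_1c)\preceq g$ by Lemma~\ref{lem:lifting}. By (B2), $g$ is an upper bound for our set. Since $g\in\{g_1,sg_1\}$, it also has the form (a), so it is the greatest element.

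For (b), write $g_1=x_1c_1$ with $c_1\preceq b$ and $\cl(c_1)\in\LP(x_1)$, so that $L(g_1)=\ell(x_1)+L(c_1)$. If $g=sg_1$, then $g=xc_1$ and $L(g)=\ell(x)+L(c_1)$, so $c=c_1$ works by Lemma~\ref{lem:length}.

If $g=g_1$, consider the affine root $a'=x_1^{-1}a$, which is positive by (B1). The element $c=r_{a'}c_1$ satisfies $xc=g$. Since $c_1^{-1}a'=g_1^{-1}a$, Lemma~\ref{lem:steps}(a) turns $L(sg_1)<L(g_1)$ into $L(c)\leq L(c_1)-1$. Hence
\[
L(g)=L(xc)\leq\ell(x)+L(c)\leq\ell(x_1)+L(c_1)=L(g).
\]
Both inequalities are equalities, which means that $\cl(c)\in\LP(x)$ and $c\step c_1\preceq b$.
\end{proof}

\section{Bruhat order}\label{sec:bruhat}
\subsection{Statement of the criterion}
For $J\subseteq\Delta$, let $\Phi_J$ be the root system with basis $J$ and let $W_J$ be its Weyl group. We write $\mu\leq\mu'\pmod{\Phi_J^\vee}$ if $\mu+\nu\leq\mu'$ for some $\nu\in\mathbb Z\Phi_J^\vee$. Equivalently, $\mu'-\mu$ lies in $\mathbb Z\Phi^\vee$ and its coefficient at $\alpha^\vee$ is non-negative for every $\alpha\in\Delta\setminus J$.

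\begin{definition}[{\cite[Definition~4.1]{Sch24}}]
Let $v\in\LP(x)$ and $J_1,\dotsc,J_m\subseteq\Delta$ with $m\geq1$. The tuple $(v,J_1,\dotsc,J_m)$ is a \emph{Bruhat-deciding datum} for $x$ if $\ell(x,v\alpha)=0$ for all $\alpha\in\Phi_J$, where $J=J_1\cap\cdots\cap J_m$.
\end{definition}

\begin{theorem}\label{thm:bruhat}
Let $x=w\varepsilon^\mu$ and $x'=w'\varepsilon^{\mu'}$ be elements of $\widetilde W$, and let $(v,J_1,\dotsc,J_m)$ be a Bruhat-deciding datum for $x$. The following conditions are equivalent.
\begin{enumerate}[(1)]
\item $x\leq x'$.
\item For every $u\in W$, there is $u'\in W$ with
\[
u^{-1}\mu+\wt(u'\Rightarrow u)+\wt(wu\Rightarrow w'u')\leq(u')^{-1}\mu'.
\]
\item For every $i\in\{1,\dotsc,m\}$, there is $v_i'\in W$ with
\[
v^{-1}\mu+\wt(v_i'\Rightarrow v)+\wt(wv\Rightarrow w'v_i')\leq(v_i')^{-1}\mu'\pmod{\Phi_{J_i}^\vee}.
\]
\end{enumerate}
\end{theorem}
As $\LP(x)\neq\emptyset$, there is always a Bruhat-deciding datum of the form $(v,\emptyset)$. So Theorem~\ref{thm:bruhat} contains Theorem~\ref{thm:intro1}.

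\subsection{Translation and cancellation}
We first translate the inequalities into the semi-infinite order.

\begin{lemma}\label{lem:translate}
Let $x,x'$ be as in the theorem, and let $v\in W$ and $\nu\in X_\ast$ be arbitrary. Then $xv\varepsilon^\nu\preceq x'\star v$ if and only if some $v'\in W$ satisfies
\begin{equation}\label{eq:ineq}
\nu+v^{-1}\mu+\wt(v'\Rightarrow v)+\wt(wv\Rightarrow w'v')\leq(v')^{-1}\mu'.
\end{equation}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:star}, $xv\varepsilon^\nu\preceq x'\star v$ holds if and only if $xv\varepsilon^\nu\preceq x'c$ for some $c\preceq v$. For $c=v'\varepsilon^{-\eta}$, Lemma~\ref{lem:dictionary} gives
\begin{align*}
c\preceq v&\iff\wt(v'\Rightarrow v)\leq\eta,\\
xv\varepsilon^\nu\preceq x'c&\iff\nu+v^{-1}\mu+\eta+\wt(wv\Rightarrow w'v')\leq(v')^{-1}\mu'.
\end{align*}
These two conditions have a common solution $\eta$ exactly when \eqref{eq:ineq} holds.
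\end{proof}

Next we cancel $v$. For Theorem~\ref{thm:intro1}, only the case $J=\emptyset$ of the following result is needed; the group $H$ in its proof is then trivial.

\begin{proposition}\label{prop:cancel}
Let $x,y\in\widetilde W$, $v\in\LP(x)$ and $J\subseteq\Delta$, and assume that $\ell(x,v\alpha)=0$ for all $\alpha\in\Phi_J$. If $xv\varepsilon^\nu\preceq yv$ for some $\nu\in\mathbb Z\Phi_J^\vee$, then $x\leq y$.
\end{proposition}
\begin{proof}
Let $H=W_J\ltimes\mathbb Z\Phi_J^\vee$ be the affine Weyl group of $\Phi_J$, and let $u$ be the shortest element of $vW_J$. Since $W_J$ permutes both $\Phi_J$ and $\Phi^+\setminus\Phi_J$, we have $u\in\LP(x)$ and $\ell(x,u\alpha)=0$ for $\alpha\in\Phi_J$. Choose $\lambda\in\mathbb Z\Phi^\vee$ pairing to zero with $J$ and positively with $\Delta\setminus J$. For $N\geq1$, the element $t=\varepsilon^{N\lambda}$ commutes with $H$. We put $b=ut$.

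\textbf{Step 1.} \emph{If $p\preceq q$ and $q'\in qH$, then there is $p'\in pH$ with $p't\leq q't$ for all large $N$.}

By transitivity, we may assume that $p=r_aq\step q$ with $a$ positive. Then $\cl(q^{-1}a)\in\Phi^-$ by Lemma~\ref{lem:steps}(a). If this root lies in $\Phi_J$, then $pH=qH$, and we take $p'=q'$. Otherwise we take $p'=r_aq'$. In this case $(q')^{-1}a=(\beta,k)$ with $\beta\in\Phi^-\setminus\Phi_J$. So $(q't)^{-1}a=(\beta,k+N\langle\lambda,\beta\rangle)$ is negative for large $N$, and $p't<q't$ by (B1).

Applying this to $p=xv\varepsilon^\nu$, $q=yv$ and $q'=yu$, we find and fix an $N$ such that $xbh\leq yb$ for some $h\in H$.

\textbf{Step 2.} \emph{We have $xb\leq xbh$ for every $h\in H$} (cf.\ \cite{Dye90}).

The element $xb=xut$ preserves the sign of every affine root in $\Phi_J\times\mathbb Z$. Indeed, $t$ fixes these roots, $u$ preserves their signs because it is shortest in $uW_J$, and $x$ preserves the signs on $u\Phi_J\times\mathbb Z$ by \eqref{eq:count}. If $h\neq1$, then $h$ makes some positive $a\in\Phi_J\times\mathbb Z$ negative. So does $xbh$, whence $xbhr_a<xbh$. Since $hr_a\in H$, the claim follows by induction on $\ell(xbh)$.

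\textbf{Step 3.} The first two steps give $xb\leq yb$. As $\lambda$ is dominant, we have $1\in\LP(b)$. Lemma~\ref{lem:length} therefore shows
\[
\ell(xb)\geq L(xb)=\ell(x)+L(b)=\ell(x)+\ell(b).
\]
So the product $xb$ is length additive, and $x\leq y$ by Lemma~\ref{lem:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bruhat}]
If $x\leq x'$, then $xu\preceq x'\star u$ for all $u\in W$ by the definition of $\star$. By Lemma~\ref{lem:translate}, this is (2). Clearly (2) implies (3).

Assume (3). By Proposition~\ref{prop:star}(a), we have $x'\star v=yv$ with $y\leq x'$. Write $yv=\tilde w\varepsilon^{\tilde\mu}$ and put $\delta=\tilde\mu-v^{-1}\mu-\wt(wv\Rightarrow\tilde w)$. For $\nu\in X_\ast$, Lemma~\ref{lem:dictionary} says that
\[
xv\varepsilon^\nu\preceq yv\iff\nu\leq\delta .
\]
In view of Lemma~\ref{lem:translate}, condition (3) thus means that $0\leq\delta\pmod{\Phi_{J_i}^\vee}$ for every $i$. Each simple root outside $J=J_1\cap\cdots\cap J_m$ lies outside some $J_i$, so $0\leq\delta\pmod{\Phi_J^\vee}$. In other words, $xv\varepsilon^\nu\preceq yv$ for some $\nu\in\mathbb Z\Phi_J^\vee$. Proposition~\ref{prop:cancel} gives $x\leq y\leq x'$.
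\end{proof}

\begin{remark}
The proof also recovers the canonical choice of the $v_i'$ from \cite[Section~5.2]{Sch24}. Write $x'\star v=x'c$ as in Proposition~\ref{prop:star}(b). By the proof of Lemma~\ref{lem:translate}, $\cl(c)$ solves \eqref{eq:ineq} whenever any element does. It is the unique element of $\LP(x')$ minimizing $d(\,\cdot\Rightarrow v)$. Indeed, for $v'\in\LP(x')$ and $c'=v'\varepsilon^{-\wt(v'\Rightarrow v)}$, we have $x'c'\preceq x'c$. Lemmas~\ref{lem:length} and~\ref{lem:dictionary} then give
\[
d(v'\Rightarrow v)=L(v)-L(c')\geq L(v)-L(c)\geq d(\cl(c)\Rightarrow v),
\]
and the first inequality is strict unless $c'=c$.
\end{remark}

\section{Demazure product}\label{sec:demazure}
This section does not use Section~\ref{sec:bruhat}.

\begin{theorem}\label{thm:demazure}
Let $x_1=w_1\varepsilon^{\mu_1}$ and $x_2=w_2\varepsilon^{\mu_2}$ be elements of $\widetilde W$. Let $(v_1,v_2)\in\LP(x_1)\times\LP(x_2)$ be any pair minimizing $d:=d(v_1\Rightarrow w_2v_2)$. Then
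\[
x_1\ast x_2=w_1v_1\,\varepsilon^{v_1^{-1}\mu_1+v_2^{-1}\mu_2-\wt(v_1\Rightarrow w_2v_2)}\,v_2^{-1}.
\]
Moreover, $\ell(x_1\ast x_2)=\ell(x_1)+\ell(x_2)-d$ and $v_2\in\LP(x_1\ast x_2)$.
\end{theorem}
\begin{proof}
Put $z=x_1\ast x_2$, and put $g(v)=x_1\star(x_2\star v)$ for $v\in W$. Recall that $z$ is the Bruhat maximum of the products $y_1y_2$ with $y_i\leq x_i$. Being such a product, it satisfies $zv\preceq g(v)$. Being their maximum, it satisfies $g(v)=yv$ for some $y\leq z$, by two applications of Proposition~\ref{prop:star}(a).

\textbf{Step 1.} We bound $\ell(z)$ from above. Choose $v\in\LP(z)$. By Proposition~\ref{prop:star}(b), we can write
\[
x_2\star v=x_2c_2,\quad c_2\preceq v,\qquad\qquad g(v)=x_1c_1,\quad c_1\preceq x_2c_2,
\]
with $\cl(c_i)\in\LP(x_i)$. Lemma~\ref{lem:dictionary} and the minimality of $d$ give
\[
L(x_2c_2)-L(c_1)\geq d(\cl(c_1)\Rightarrow w_2\cl(c_2))\geq d .
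\]
Together with Lemma~\ref{lem:length}, we obtain
\begin{align*}
\ell(z)+L(v)=L(zv)\leq L(x_1c_1)&\leq\ell(x_1)+L(x_2c_2)-d\\
&\leq\ell(x_1)+\ell(x_2)+L(v)-d .
\end{align*}
Thus $\ell(z)\leq\ell(x_1)+\ell(x_2)-d$.

\textbf{Step 2.} We identify $z$. Put $c=v_1\varepsilon^{v_2^{-1}\mu_2-\wt(v_1\Rightarrow w_2v_2)}$. By Lemma~\ref{lem:dictionary}, we have $c\preceq x_2v_2\preceq x_2\star v_2$ and $L(c)=L(x_2v_2)-d$. Hence $x_1c\preceq g(v_2)=yv_2$ for some $y\leq z$. Since $v_1$ and $v_2$ are length positive, Lemma~\ref{lem:length} yields
\[
\ell(x_1)+\ell(x_2)-d+L(v_2)=L(x_1c)\leq L(yv_2)\leq\ell(y)+L(v_2)\leq\ell(z)+L(v_2).
\]
By Step~1, all three inequalities are equalities. This proves the length formula. From left to right, the three equalities mean that $x_1c=yv_2$, that $v_2\in\LP(y)$ and that $y=z$. So $v_2\in\LP(z)$ and $z=x_1cv_2^{-1}$, which is the stated formula.
\end{proof}

\begin{thebibliography}{LNSSS15}
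\bibitem[BB05]{BB05} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter groups}. Graduate Texts in Mathematics 231, Springer, 2005.
\bibitem[BFP99]{BFP99} F.~Brenti, S.~Fomin and A.~Postnikov. \emph{Mixed Bruhat operators and Yang--Baxter equations for Weyl groups}. Int.\ Math.\ Res.\ Not.\ (1999), 419--441.
\bibitem[BJK24]{BJK24} M.~Besson, S.~Jeralds and J.~Kiers. \emph{Affine Demazure weight polytopes and twisted Bruhat orders}. arXiv:2404.03142.
\bibitem[CD03]{CD03} Y.~Chen and M.~Dyer. \emph{On the combinatorics of $B\times B$-orbits on group compactifications}. J.~Algebra 263 (2003), 278--293.
\bibitem[Dye90]{Dye90} M.~Dyer. \emph{Reflection subgroups of Coxeter systems}. J.~Algebra 135 (1990), 57--73.
\bibitem[He09]{He09} X.~He. \emph{A subalgebra of $0$-Hecke algebra}. J.~Algebra 322 (2009), 4030--4039.
\bibitem[HN21]{HN21} X.~He and S.~Nie. \emph{Demazure product of the affine Weyl groups}. arXiv:2112.06376.
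\bibitem[HY26]{HY26} X.~He and Q.~Yu. \emph{Affine realization of tilted Richardson varieties}. arXiv:2610.14991.
\bibitem[INS16]{INS16} M.~Ishii, S.~Naito and D.~Sagaki. \emph{Semi-infinite Lakshmibai--Seshadri path model for level-zero extremal weight modules over quantum affine algebras}. Adv.\ Math.\ 290 (2016), 967--1009.
\bibitem[LNSSS15]{LNSSS15} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling and M.~Shimozono. \emph{A uniform model for Kirillov--Reshetikhin crystals I: Lifting the parabolic quantum Bruhat graph}. Int.\ Math.\ Res.\ Not.\ (2015), 1848--1901.
\bibitem[LS10]{LS10} T.~Lam and M.~Shimozono. \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}. Acta Math.\ 204 (2010), 49--90.
\bibitem[Lus80]{Lus80} G.~Lusztig. \emph{Hecke algebras and Jantzen's generic decomposition patterns}. Adv.\ Math.\ 37 (1980), 121--164.
\bibitem[Pos05]{Pos05} A.~Postnikov. \emph{Quantum Bruhat graph and Schubert polynomials}. Proc.\ Amer.\ Math.\ Soc.\ 133 (2005), 699--709.
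\bibitem[Sch22]{Sch22} F.~Schremmer. \emph{Generic Newton points and cordial elements}. Preprint, 2022.
\bibitem[Sch24]{Sch24} F.~Schremmer. \emph{Affine Bruhat order and Demazure products}. Forum Math.\ Sigma 12 (2024). arXiv:2205.02633.
\bibitem[Tak26]{Tak26} M.~Takahashi. \emph{Proof of a cardinality conjecture for the correction terms in the quantum $K$-theoretic divisor axiom}. arXiv:2611.33597.
\end{thebibliography}
\end{document}
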